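\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\wce}{wce}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\W}{\mathbb{W}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Hyperuniformity of QMC designs]{Hyperuniform point sets on the sphere:\\ the exact range for QMC designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each of the three regimes of hyperuniformity on $\Sd$, the Sobolev spaces $\W_p^s$ whose QMC design sequences must be hyperuniform are determined, for all $1\le p\le\infty$ and $s>d/p$. If $p=2$, every $s>d/2$ suffices for large and small caps, whereas threshold order requires $s\ge\frac{d+1}2$. If $p>2$, there are three different critical indices. The same holds on every compact Riemannian manifold. On the sphere it is also shown that each regime is characterised by a worst-case error, and that the regimes are logically independent.
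\end{abstract}
\maketitle

\section{Introduction}

A point configuration in $\mathbb{R}^d$ is hyperuniform, in the terminology of Torquato and Stillinger \cite{TS}, if the variance of the number of points in a ball of radius $t$ is $o(t^d)$. Poisson points have variance of order $t^d$, while lattices achieve the surface order $\mathcal{O}(t^{d-1})$.

Brauchart, Grabner and Kusner \cite{BGK} transferred the concept to sequences of $N$-point sets on the sphere $\Sd$. There the test caps can be of fixed size, shrink slowly, or shrink like $N^{-1/d}$, which gives three regimes. Their main theorem states that a QMC design sequence for $\HH^s(\Sd)$ is hyperuniform in all three if $s\ge\frac{d+1}2$. Later work treated random point processes \cite{BGKZ}, flat tori \cite{St} and projective spaces \cite{BG}. QMC design sequences, however, are defined for every $s>\frac d2$ \cite{BSSW}, and more generally for the spaces $\W_p^s$ with $s>\frac dp$ \cite{BDSSWW}. As far as we know, neither the remaining range nor the necessity of the condition on $s$ has been settled.

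Theorem~\ref{thm:main} settles both. Put $\kappa=s\min(q,2)$, where $\frac1p+\frac1q=1$. The QMC property for $\W_p^s$ forces hyperuniformity
\begin{itemize}
\item for large caps exactly if $s>\frac d2$ and $\kappa>\frac{d^2}{d+1}$,
\item for small caps exactly if $\kappa>d$,
\item at threshold order exactly if $\kappa\ge d+1$.
\end{itemize}
Outside these ranges there are quasi-uniform counterexamples. Section~\ref{sec:M} extends this to compact Riemannian manifolds, a setting suggested at the end of \cite{BGK}. Section~\ref{sec:sphere} dispenses with the QMC hypothesis and gives necessary and sufficient conditions for arbitrary sequences on the sphere. They include a converse: surface-order variance for a set of fixed radii of positive measure already forces the QMC property for $\HH^{(d+1)/2}$.

For $p=2$, sufficiency is a short variation on the argument of \cite{BGK}. For $p>2$, the hypothesis only controls an $L^q$-norm with $q<2$, and positivity of the counting measure has to compensate for this. The resulting inequality (Lemma~\ref{lem:pos}) uses Hedberg's maximal function argument \cite{He}, and is in the spirit of the interpolation inequalities of Ledoux \cite{Le} and of Cinti and Otto \cite{CO}. The use of the heat kernel for cubature errors follows \cite{BCCGST}. Averaging over radii to obtain lower bounds goes back to Beck \cite{Be}. Other perturbations of optimal rules, made in order to create holes or to lower the QMC strength, appear in \cite{BCCGST,BDSSWW,Wu}.

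\section{Hyperuniformity on the sphere}\label{sec:sphere}

Let $d\ge2$. We write $\sigma$ for the normalised surface measure, $\Delta\le0$ for the Laplace--Beltrami operator, $\dist$ for geodesic distance, and $C(x,\phi)=\{y:\dist(x,y)<\phi\}$. As in \cite{BGK}, a sequence $(X_N)$ of $N$-point sets may be indexed by any infinite set of integers $N$. For a signed measure $\eta$ of total mass zero let
\[
D(\eta,\phi)^2=\int_{\Sd}\eta(C(x,\phi))^2\dd\sigma(x).
\]
The \emph{number variance} of $X_N$ is
\[
V(X_N,\phi)=N^2D(\nu_N,\phi)^2,\qquad\text{where }\nu_N=\frac1N\sum_{x\in X_N}\delta_x-\sigma.
\]

\begin{definition}[\cite{BGK}]
The sequence $(X_N)$ is hyperuniform
\begin{itemize}
\item \textbf{for large caps} if $V(X_N,\phi)=o(N)$ for each $\phi\in(0,\frac\pi2)$;
\item \textbf{for small caps} if $V(X_N,\phi_N)=o(N\phi_N^d)$ whenever $\phi_N\to0$ and $N\phi_N^d\to\infty$;
\item \textbf{at threshold order} if $\limsup_{N}V(X_N,tN^{-1/d})=\mathcal{O}(t^{d-1})$ as $t\to\infty$.
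\end{itemize}
\end{definition}

The space $\W_p^s$ carries the norm $\|(1-\Delta)^{s/2}f\|_p$, and $\HH^s=\W_2^s$. Always $\frac1p+\frac1q=1$. Put $\|\eta\|_{-s,q}=\|(1-\Delta)^{-s/2}\eta\|_q$. For $s>\frac dp$, duality gives the worst-case integration error
\[
\wce(X_N;\W_p^s):=\sup_{\|f\|_{\W_p^s}\le1}\Big|\int f\dd\nu_N\Big|=\|\nu_N\|_{-s,q}.
\]
It is always $\gg N^{-s/d}$. If it is also $\ll N^{-s/d}$, then $(X_N)$ is a \emph{QMC design sequence} for $\W_p^s$ (see \cite{BDSSWW}). Throughout we set
\[
s_0=\frac{d+1}2,\qquad e(X_N,\phi)=\big\|(1-\phi^2\Delta)^{-s_0/2}\nu_N\big\|_2 .
\]
Thus $e(X_N,\phi)$ is the worst-case error in $\HH^{s_0}$ for a norm adapted to the length scale $\phi$, and $e(X_N,1)=\wce(X_N;\HH^{s_0})$.

Let $\Pi_n$ be the projection onto spherical harmonics of degree $n$, on which $-\Delta=n(n+d-1)$. From \cite[Section~2]{BGK} we recall that
\begin{equation}\label{eq:spec}
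D(\eta,\phi)^2=\sum_{n\ge1}a_n(\phi)^2\|\Pi_n\eta\|_2^2,\qquad a_n(\phi)=\frac{\gamma_d}d(\sin\phi)^dP_{n-1}^{(d+2)}(\cos\phi).
\end{equation}
Here $\gamma_d>0$ is a constant, and $P_{n-1}^{(d+2)}$ is the Gegenbauer polynomial of index $s_0$, normalised to be $1$ at $1$. For $\frac1n\le\phi\le\frac\pi2$, \cite[Thm.~8.21.13]{Sz} gives
\begin{equation}\label{eq:asym}
a_n(\phi)=c_d\,n^{-s_0}(\sin\phi)^{\frac{d-1}2}\Big(\cos\big((n+\tfrac{d-1}2)\phi-\tfrac{\pi s_0}2\big)+\mathcal{O}\big(\tfrac1{n\phi}\big)\Big),\qquad c_d>0.
\end{equation}

\begin{lemma}\label{lem:two}
Let $0<\phi\le\frac\pi2$.

\textup{(a)} If $\eta$ has total mass zero and $0\le\beta\le d+1$, then
\begin{equation}\label{eq:upper}
D(\eta,\phi)\ll\phi^d\big\|(1-\phi^2\Delta)^{-s_0/2}\eta\big\|_2\ll\phi^{d-\beta/2}\|\eta\|_{-\beta/2,2}.
\end{equation}
In particular $V(X_N,\phi)\ll N^2\phi^{2d}e(X_N,\phi)^2$.

\textup{(b)} For each $\eps>0$ there is $c_\eps>0$, depending only on $\eps$ and $d$, such that
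\[
\frac1{|E|}\int_EV(X_N,\psi)\dd\psi\ge c_\eps N^2\phi^{2d}e(X_N,\phi)^2
\]
for all $X_N$ and all measurable $E\subset[\frac\phi2,\phi]$ with $|E|\ge\eps\phi$.
\end{lemma}

\begin{proof}
By \eqref{eq:asym} and $|P_{n-1}^{(d+2)}|\le1$ we have
\begin{equation}\label{eq:an}
|a_n(\phi)|\ll\phi^d(1+n\phi)^{-s_0},
\end{equation}
which gives (a). For (b) it suffices, by \eqref{eq:spec}, to show that $|a_n(\psi)|\gg_\eps\phi^d(1+n\phi)^{-s_0}$ for $\psi\in[\frac\phi2,\phi]$ outside a set of measure $\eps\phi/2$. If $n\phi\ge K$ with $K=K(\eps)$ large, this follows from \eqref{eq:asym}.

For $n\phi\le K$ consider the entire functions $z\mapsto P_{n-1}^{(d+2)}(\cos\phi z)$. Each is a convex combination of the functions $\cos(j\phi z)$, $j<n$. Hence it equals $1$ at $0$ and is bounded by $e^{K|z|}$. If the claim failed, Montel's theorem would produce an entire limit function that equals $1$ at $0$ and vanishes on a subset of $[\frac12,1]$ of positive measure. This is impossible.
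\end{proof}

Our examples use the following coordinates. The sphere is the union of $b=2(d+1)$ pieces $\Phi_i([0,1]^d)$ with disjoint interiors, where each $\Phi_i$ is a smooth embedding carrying Lebesgue measure to $b\sigma$. To see this, project the faces of a cube radially onto $\Sd$. Then make the Jacobians constant by the triangular Knothe--Rosenblatt map, which is a diffeomorphism of the closed cube because the density is smooth and positive there. Images of dyadic cubes of side $\ell$ under the $\Phi_i$ will simply be called \emph{cubes of side $\ell$}.

\begin{lemma}\label{lem:jit}
If $\int g\dd\sigma=0$ and $|g|\le\frac12$, then for each $N$ there is a set $X_N$ with
\begin{equation}\label{eq:near}
\|\nu_N-g\sigma\|_{-s_0,2}\ll N^{-s_0/d},
\end{equation}
uniformly in $g$. Any $X_N$ with \eqref{eq:near} satisfies, for $0<\phi\le\frac\pi2$,
\begin{equation}\label{eq:near2}
V(X_N,\phi)^{1/2}=N\,D(g\sigma,\phi)+\mathcal{O}\big((N\phi^d)^{\frac{d-1}{2d}}\big).
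\end{equation}
\end{lemma}

\begin{proof}
We use stratified sampling. Hilbert curves in the $b$ pieces give a measure preserving map $\gamma:[0,1]\to\Sd$ that is H\"older continuous of order $\frac1d$ on each of $b$ subintervals. Cut $[0,1]$ into $N$ intervals of equal mass for the density $1+g\circ\gamma$. Sample one point from each interval independently, according to this density, and apply $\gamma$. All but at most $b$ of the intervals have images of diameter $\ll N^{-1/d}$. The embedding $\HH^{s_0}\subset C^{1/2}$ gives $\|\delta_x-\delta_y\|_{-s_0,2}^2\ll\dist(x,y)$. By independence, the expected square of the left side of \eqref{eq:near} is therefore $\ll N^{-2}(N^{1-1/d}+b)$. Finally, \eqref{eq:near2} follows from \eqref{eq:upper} with $\beta=d+1$.
\end{proof}

\subsection{Hyperuniformity for large caps}

\begin{theorem}\label{thm:large}
Let $E\subset(0,\frac\pi2)$ have positive measure. The following are equivalent:
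\begin{enumerate}
\item $(X_N)$ is hyperuniform for large caps;
\item $V(X_N,\phi)=o(N)$ for each $\phi\in E$;
\item $\wce(X_N;\HH^{s_0})=o(N^{-1/2})$.
\end{enumerate}
Moreover, $V(X_N,\phi)=\mathcal{O}_\phi(N^{1-1/d})$ for each $\phi\in E$ if and only if $(X_N)$ is a QMC design sequence for $\HH^{s_0}$. No sequence satisfies $V(X_N,\phi)=o(N^{1-1/d})$ for each $\phi\in E$.
\end{theorem}

\begin{proof}
Let $(\omega_N)$ be any positive sequence. If $N^2e(X_N,1)^2$ is $o(\omega_N)$ or $\mathcal{O}(\omega_N)$, then so is $V(X_N,\phi)$, by \eqref{eq:upper}. Conversely, suppose that one of these relations holds for $V$ pointwise on $E$. By Egorov's argument it holds uniformly on a set of positive measure, which we may take inside an interval $[\frac\phi2,\phi]$. Lemma~\ref{lem:two}(b) transfers the relation to $N^2e(X_N,\phi)^2\asymp_\phi N^2e(X_N,1)^2$. Now take $\omega_N=N$ and $\omega_N=N^{1-1/d}$, and recall that $e(X_N,1)\gg N^{-s_0/d}$.
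\end{proof}

It is observed in \cite{BGK} that testing a single radius cannot suffice if some $a_n$ vanishes there. The exact condition resembles the description of sets of absolute convergence of trigonometric series (cf.~\cite[Ch.~VI]{Zy}).

\begin{theorem}\label{thm:radii}
Let $E\subset(0,\frac\pi2)$ be a non-empty countable union of compact sets. The relation $V(X_N,\phi)=o(N)$ for all $\phi\in E$ implies hyperuniformity for large caps if and only if some probability measure $\omega$ on $E$ satisfies
\[
\inf_{n\ge1}n^{d+1}\int_Ea_n^2\dd\omega>0.
\]
\end{theorem}

\begin{proof}
The functions $b_n=n^{d+1}a_n^2$ are uniformly bounded by \eqref{eq:an}. Put
\[
S_N=N^2\sum_{n\ge1} n^{-d-1}\|\Pi_n\nu_N\|_2^2\asymp N^2e(X_N,1)^2 .
\]
Then $V(X_N,\cdot)/S_N$ is a convex combination of the $b_n$. Suppose that $V=o(N)$ on $E$, but $S_N\gg N$ along a subsequence. Then these combinations tend to $0$ boundedly on $E$, and by dominated convergence no $\omega$ as in the statement exists. With Theorem~\ref{thm:large} this proves sufficiency.

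Suppose that no $\omega$ exists, and write $E$ as an increasing union of compact sets $K_j$. By Hahn--Banach separation in $C(K_j)$, some finite convex combination $\sum w_nb_n$ is less than $1/j$ on $K_j$. Let $Y_n$ be a real harmonic of degree $n$ with $\|Y_n\|_2=1$. Apply Lemma~\ref{lem:jit} to
\[
g=N^{-1/2}\sum_n\sqrt{w_n}\,n^{s_0}Y_n,
\]
where $N=N_j\to\infty$ is so large that $|g|\le\frac12$. Then $V(X_N,\phi)=o(N)$ on $E$ by \eqref{eq:near2}, while $e(X_N,1)\asymp N^{-1/2}$ by \eqref{eq:near}.
\end{proof}

\begin{remark}
By \eqref{eq:asym}, a single radius with $\phi/\pi$ irrational never suffices, even if no $a_n(\phi)$ vanishes. The same small values of $a_n$ are the obstacle to single-radius discrepancy bounds in \cite{BMS,BGGM}.
\end{remark}

\subsection{Hyperuniformity for small caps}

\begin{theorem}
The sequence $(X_N)$ is hyperuniform for small caps if and only if $N\phi_N^d\,e(X_N,\phi_N)^2\to0$ whenever $\phi_N\to0$ and $N\phi_N^d\to\infty$.
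\end{theorem}

\begin{proof}
Sufficiency is Lemma~\ref{lem:two}(a). By Lemma~\ref{lem:two}(b) there are $\psi_N\in[\frac12\phi_N,\phi_N]$ with $V(X_N,\psi_N)\gg N^2\phi_N^{2d}e(X_N,\phi_N)^2$. Applying the definition to $(\psi_N)$ gives necessity.
\end{proof}

\subsection{Hyperuniformity for caps of threshold order}

\begin{theorem}
The sequence $(X_N)$ is hyperuniform at threshold order if and only if $\limsup_Ne(X_N,tN^{-1/d})=\mathcal{O}(t^{-s_0})$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Sufficiency is again Lemma~\ref{lem:two}(a). If $(X_N)$ is hyperuniform at threshold order, there is $K$ such that for each large $t$ the sets
\[
E_M=\{t'\in[\tfrac t2,t]:V(X_N,t'N^{-1/d})\le Kt^{d-1}\text{ for all }N\ge M\}
\]
increase to $[\frac t2,t]$. One of them has measure at least $\frac t4$. Lemma~\ref{lem:two}(b) with $\eps=\frac14$ gives $t^{2d}e(X_N,tN^{-1/d})^2\ll t^{d-1}$ for all large $N$.
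\end{proof}

\section{Hyperuniformity of QMC design sequences}\label{sec:qmc}

A sequence is \emph{quasi-uniform} if its separation distance and its covering radius are both $\asymp N^{-1/d}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1\le p\le\infty$, $s>\frac dp$ and $\kappa=s\min(q,2)$. All QMC design sequences for $\W_p^s(\Sd)$ are hyperuniform
\begin{enumerate}
\item[(i)] for large caps if and only if $s>\frac d2$ and $\kappa>\frac{d^2}{d+1}$;
\item[(ii)] for small caps if and only if $\kappa>d$;
\item[(iii)] at threshold order if and only if $\kappa\ge d+1$.
\end{enumerate}
If one of these conditions fails, there is a quasi-uniform QMC design sequence for $\W_p^s$ no subsequence of which is hyperuniform in that regime.

If $\kappa>d$, every QMC design sequence for $\W_p^s$ satisfies
\begin{equation}\label{eq:rate}
V(X_N,\phi)\ll(N\phi^d)^{2-\frac1d\min(\kappa,d+1)}\qquad\text{uniformly for }0<\phi<\tfrac\pi2,
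\end{equation}
and the exponent cannot be lowered in the range $N\phi^d\ge1$.
\end{theorem}

\begin{corollary}\label{cor:H}
A QMC design sequence for $\HH^s$ is hyperuniform for large and small caps, whatever the value of $s>\frac d2$. Hyperuniformity at threshold order is guaranteed precisely when $s\ge\frac{d+1}2$.
\end{corollary}

For $0<\alpha<2$, the maximisers of $\sum_{i,j}|x_i-x_j|^\alpha$ form a QMC design sequence for $\HH^{(d+\alpha)/2}$ \cite[Thm.~14]{BSSW}. This gives

\begin{corollary}\label{cor:dist}
For every $\alpha\in(0,2)$ these maximisers are hyperuniform for large and small caps.
\end{corollary}

We shall use the standard bounds for the kernel $H_t$ of $e^{t\Delta}$ (see \cite{Gr}; cf.~\cite{BCCGST}). For $0<t\le5$ and fixed $j\ge0$,
\begin{equation}\label{eq:heat}
|\nabla_y^jH_t(x,y)|\ll t^{-\frac{d+j}2}e^{-c\dist(x,y)^2/t},\qquad H_t(x,y)\gg t^{-\frac d2}\ \text{ if }\dist(x,y)\le\sqrt t .
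\end{equation}
For $t\ge1$ each derivative of $H_t$ is uniformly bounded. The first lemma provides sufficiency for $p>2$. It needs no separation of the points.

\begin{lemma}\label{lem:pos}
Let $1\le q<2$, $s>0$ and $\kappa=sq$. Let $\mu$ be a probability measure, and suppose that $\nu=\mu-\sigma$ satisfies $\|\nu\|_{-s,q}\le h^s$ with $0<h\le1$.

\textup{(a)} If $d<\beta\le\kappa$, then $\|\nu\|_{-\beta/2,2}^2\ll h^\beta$.

\textup{(b)} If $\kappa\le d$, then $\|\nu\|_{-s_0,2}^2\ll\big(h^{2s}+h^{\frac{\kappa(2d+1)}{\kappa+d}}\big)\log\frac2h$.

\noindent The constants do not depend on $\mu$ or $h$.
\end{lemma}

\begin{proof}
Put $F=(1-\Delta)^{-s/2}\nu$, $u_r=e^{r^2\Delta}\nu$ and $U_r=1+u_r=e^{r^2\Delta}\mu\ge0$. By the spectral theorem,
\begin{equation}\label{eq:sq}
\|\nu\|_{-\beta/2,2}^2\asymp\int_0^1r^{\beta-1}\|u_r\|_2^2\dd r\qquad(\beta>0).
\end{equation}

\textbf{Step 1: a local length scale.} For an integer $k\ge\frac s2+1$,
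\[
(1-\Delta)^{s/2}e^{r^2\Delta}=\frac1{\Gamma(k-\frac s2)}\int_0^\infty t^{k-\frac s2-1}e^{-t}(1-\Delta)^ke^{(t+r^2)\Delta}\dd t .
\]
By \eqref{eq:heat}, for $r\le2$ the kernel of this operator is
\[
\ll1+\int_{r^2}^\infty t^{-\frac{d+s}2-1}e^{-c\dist(x,y)^2/t}\dd t\ll(r+\dist(x,y))^{-d-s}.
\]
Hence
\begin{equation}\label{eq:G}
|u_r(x)|\ll G(x,r):=\int\frac{|F(y)|\dd\sigma(y)}{(r+\dist(x,y))^{d+s}}\qquad(0<r\le2).
\end{equation}
Define $\tau(x)=\inf\{r>0:G(x,r)\le1\}$. Since $\|F\|_1\le1$, we have $\tau\le1$. The inequality $G(x',r+\dist(x,x'))\le G(x,r)$ shows that $\tau$ is $1$-Lipschitz.

\textbf{Step 2: the scales above $\tau$.} We claim that
\begin{equation}\label{eq:I}
I:=\int\int_{\tau(x)}^\infty r^{\kappa-1}G(x,r)^2\dd r\dd\sigma(x)\ll\|F\|_q^q\le h^\kappa .
\end{equation}
Write $\alpha(x,R)=R^{-d-s}\int_{C(x,R)}|F|\dd\sigma$ for $R>0$. By Fubini's theorem,
\[
G(x,r)\asymp\int_r^\infty\alpha(x,R)\frac{\mathrm{d}R}R .
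\]

Let $q>1$, and let $MF$ be the Hardy--Littlewood maximal function. For $r>\tau(x)$ we have $G(x,r)\ll\min(1,r^{-s}MF(x))$. As $q<2$, the inner integral in \eqref{eq:I} is $\ll MF(x)^q$, and the maximal theorem gives the claim.

Let $q=1$, so that $\kappa=s$. Hardy's inequality gives
\[
I\ll\int\int_{\tau(x)}^\infty R^s\alpha(x,R)^2\frac{\mathrm{d}R}R\dd\sigma(x).
\]
Write $R^s\alpha(x,R)^2=\alpha(x,R)R^{-d}\int_{C(x,R)}|F(y)|\dd\sigma(y)$. If $y\in C(x,R)$ and $R>\tau(x)$, then $2R>\tau(y)$ and $\alpha(x,R)\ll\alpha(y,2R)$. Integrating first in $x$ we obtain
\[
I\ll\int|F(y)|\int_{\tau(y)}^\infty\alpha(y,R)\frac{\mathrm{d}R}R\dd\sigma(y)\ll\|F\|_1,
\]
because $G(y,r)\le1$ for all $r>\tau(y)$. This proves \eqref{eq:I}.

If $\tau(x)>0$, then $G(x,\tau(x))=1$, and so $G(x,r)\ge2^{-d-s}$ for $\tau(x)\le r\le2\tau(x)$. Thus \eqref{eq:I} implies the first of the bounds
\begin{equation}\label{eq:tau}
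\int\tau^\kappa\dd\sigma\ll h^\kappa,\qquad\max\tau\ll\rho:=h^{\frac\kappa{\kappa+d}} .
\end{equation}
The second follows from the first, since $\tau\ge\frac12\max\tau$ on a cap of radius $\frac12\max\tau$.

\textbf{Step 3: the scales below $\tau$.} Here we use $\mu\ge0$. By \eqref{eq:G}, $U_R(x)\ll1$ for $\tau(x)\le R\le2$. The lower bound in \eqref{eq:heat} gives $\mu(C(x,R))\ll R^d$ for all $R\ge\tau(x)$. The upper bound then gives
\[
U_r(x)\ll(\tau(x)/r)^d\qquad(r<\tau(x)).
\]
Moreover, if $R=\tau(z)>0$ and $r\le1$, the semigroup property yields
\[
\int_{C(z,R)}U_r\dd\sigma\ll R^d\,(e^{R^2\Delta}U_r)(z)=R^d\,U_{\sqrt{R^2+r^2}}(z)\ll R^d .
\]
For $z\in C(x,\frac12\tau(x))$ we have $\frac12\tau(x)\le\tau(z)\le\frac32\tau(x)$ and $x\in C(z,\tau(z))$. Averaging over these $z$ and interchanging the integrations gives
\begin{align*}
\int_{\{\tau>r\}}U_r^2\dd\sigma&\ll\int_{\{\tau>r/2\}}\Big(\frac{\tau(z)}r\Big)^d\tau(z)^{-d}\int_{C(z,\tau(z))}U_r\dd\sigma\dd\sigma(z)\\
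&\ll\int_{\{\tau>r/2\}}\Big(\frac\tau r\Big)^d\dd\sigma .
\end{align*}
Since $u_r^2\le U_r^2+1$, we conclude that for $0<r\le1$
\begin{equation}\label{eq:split}
\|u_r\|_2^2\ll\int_{\{\tau\le r\}}G(x,r)^2\dd\sigma(x)+\int_{\{\tau>r/2\}}\Big(\frac\tau r\Big)^d\dd\sigma .
\end{equation}

\textbf{Step 4: conclusion.} For (a), insert \eqref{eq:split} into \eqref{eq:sq}. In the first term use $G\le1$ for $r\le h$ and \eqref{eq:I} for $r>h$. Its contribution is $\ll h^\beta+h^{\beta-\kappa}I\ll h^\beta$. As $\beta>d$, the second term contributes $\ll\int\tau^\beta\dd\sigma$, which is $\ll h^\beta$ by \eqref{eq:tau} and H\"older's inequality.

For (b), take $\beta=d+1$ in \eqref{eq:sq}. By \eqref{eq:split}, \eqref{eq:I} and \eqref{eq:tau}, the range $r\le\rho$ contributes
\[
\ll\rho^{d+1-\kappa}I+\int\tau^{d+1}\dd\sigma\ll\rho^{d+1-\kappa}h^\kappa=\rho^{2d+1}.
\]
For $r>\rho$, Young's inequality in \eqref{eq:G} gives $\|u_r\|_2\ll r^{-s-\frac dq+\frac d2}h^s$. With $a=2d+1-2s-\frac{2d}q$, this range contributes
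\[
\ll h^{2s}\int_\rho^1r^{a-1}\dd r\le h^{2s}\max(1,\rho^a)\log\frac1\rho .
\]
Finally, $h^s=\rho^{s+d/q}$ gives $h^{2s}\rho^a=\rho^{2d+1}$.
\end{proof}

We turn to the counterexamples. Fix an integer $k>\max(s,s_0)$. Polynomials on a cube are understood in the coordinates $\Phi_i$.

\begin{lemma}\label{lem:cubes}
Let $\F$ be a family of cubes of side $\ell$ and total measure $v$. For $Q\in\F$ let $\eta_Q$ be a signed measure on $Q$, of total variation at most $\eps\ell^d$, which annihilates all polynomials of degree less than $k$. Then $\eta=\sum_{Q\in\F}\eta_Q$ satisfies
\[
\|\eta\|_{-s,q}\ll\eps\,\ell^sv^{1/q}\qquad(1\le p\le\infty,\ \tfrac dp<s<k).
\]
\end{lemma}

\begin{proof}
Let $\eta_r=e^{r^2\Delta}\eta$. For $r\le\ell$ we have $\|\eta_r\|_1\ll\eps v$, and $\|\eta_r\|_\infty\ll\eps(\ell/r)^d$ by \eqref{eq:heat}. Hence $\|\eta_r\|_q\ll\eps v^{1/q}(\ell/r)^{d/p}$.

For $\ell\le r\le1$, subtract from $H_{r^2}(x,\cdot)$ its Taylor polynomial of degree $k-1$ on each $Q$. By \eqref{eq:heat},
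\[
|\eta_r(x)|\ll\eps\Big(\frac\ell r\Big)^k\int_{\bigcup\F}r^{-d}e^{-c'\dist(x,y)^2/r^2}\dd\sigma(y),
\]
so $\|\eta_r\|_q\ll\eps v^{1/q}(\ell/r)^k$. For $r\ge1$ we have $\|\eta_r\|_q\le\|\eta_1\|_q$. Insert these bounds into
\[
(1-\Delta)^{-s/2}\eta=\frac2{\Gamma(s/2)}\int_0^\infty r^{s-1}e^{-r^2}\eta_r\dd r .\qedhere
\]
\end{proof}

By \cite{SZ} there is a set $\Xi$ of $m$ distinct points in $(0,1)^d$ whose equal weight rule integrates all polynomials of degree less than $k$ exactly. For $J\in\mathbb{N}$ put
\[
h=2^{-J},\qquad N=2bm\,2^{Jd}\asymp h^{-d}.
\]
The small constants $c_0,c_1>0$ below depend only on $k$ and the $\Phi_i$, and $c_1$ is a power of $2$. A \emph{pattern} consists of dyadic lengths $\ell\le1$ and $\ell'$ with $h\le\ell'\le c_1\ell$, together with a non-empty family of cubes of side $\ell$. We denote the total measure of this family by $v$.

\begin{lemma}\label{lem:ex}
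Given finitely many patterns whose cubes have disjoint interiors, there is a set $X_N$ with separation distance and covering radius $\asymp h$ such that
\begin{equation}\label{eq:exw}
\wce(X_N;\W_p^s)\ll h^s+\sum_{\text{patterns}}v^{1/q}\,\ell^{s-d}(\ell')^d\qquad(\tfrac dp<s<k),
\end{equation}
and, for each of the patterns,
\begin{equation}\label{eq:exv}
V(X_N,c_0\ell)^{1/2}\ge c\,v^{1/2}(\ell'/h)^d-C(\ell/h)^{\frac{d-1}2}.
\end{equation}
The constants do not depend on $J$ or the patterns. If there is just one pattern, with one cube and $\ell'=c_1\ell$, then for fixed $\phi\in(0,\frac\pi2)$ and sufficiently small $\ell$ also
\begin{equation}\label{eq:exl}
V(X_N,\phi)^{1/2}\ge c_\phi N\ell^{d+\frac12}-CN^{\frac{d-1}{2d}}.
\end{equation}
\end{lemma}

\begin{proof}
Identify a cube $Q$ of a pattern with $[0,\ell]^d$. For $0\le i<2^k$ let $R_i\subset Q$ be the cube of side $\ell'$ with lowest corner
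\[
y_i=\big(\tfrac\ell4+i2^{-k-1}\ell,\tfrac\ell2,\dots,\tfrac\ell2\big).
\]
Let $\epsilon_i=\pm1$ according as the binary digit sum of $i$ is even or odd. Define $g=\frac12\epsilon_i$ on $R_i$, in every cube of every pattern, and $g=0$ elsewhere. By Prouhet's identity, $\sum_i\epsilon_iP(i)=0$ for polynomials $P$ of degree less than $k$. Hence $g\sigma|_Q$ annihilates all polynomials of degree less than $k$. By Lemma~\ref{lem:cubes} with $\eps\asymp(\ell'/\ell)^d$, the sum in \eqref{eq:exw} bounds $\|g\sigma\|_{-s,q}$ up to a constant.

The function $g$ is constant on each cube of side $h$. Cut such a cube into $2(1+g)\in\{1,2,3\}$ congruent slabs, and place an affine copy of $\Xi$ in each slab. Since $\int g\dd\sigma=0$, this produces exactly $N$ points. Their separation distance and covering radius are $\asymp h$. Each slab has mass $m/N$ for $(1+g)\sigma$. Thus Lemma~\ref{lem:cubes} applies to $\nu_N-g\sigma$ with cubes of side $h$. It gives $\|\nu_N-g\sigma\|_{-s,q}\ll h^s$, hence \eqref{eq:exw}. It also gives \eqref{eq:near}, hence \eqref{eq:near2}.

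It remains to bound $D(g\sigma,\cdot)$ from below. Choose $c_0$ so small that $C(y_0,2c_0\ell)$ lies in $Q$ and meets no $R_i$ with $i\ge1$. Choose $c_1$ so small that $R_0$ has diameter at most $\frac12c_0\ell$. For $x\in C(y_0,\frac12c_0\ell)$, the integral of $g$ over $C(x,c_0\ell)$ is then $\frac12\sigma(R_0)$. Summing over the cubes of the pattern gives $D(g\sigma,c_0\ell)^2\gg v(\ell')^{2d}$, which proves \eqref{eq:exv}.

For \eqref{eq:exl}, let $z$ be the point with coordinates $\frac12(y_0+y_1)$. Let $\omega_0$ be the unit tangent vector at $z$ along which the first coordinate decreases and the others are constant. Consider the points $x=\exp_z(r\omega)$ with $|\omega|=1$, $|\omega-\omega_0|\le c$ and $|r-\phi|\le c\ell$. They fill a set of measure $\gg_\phi\ell$. For $y\in Q$,
\[
\dist(x,y)=r-\langle\omega,\exp_z^{-1}y\rangle+\mathcal{O}_\phi(\ell^2).
\]
If $c$, $c_1$ and $\ell$ are small, the inner product is at least $2c\ell$ on $R_0$ and at most $-2c\ell$ on the other $R_i$. So $C(x,\phi)$ contains $R_0$ and misses the other $R_i$. Therefore $D(g\sigma,\phi)^2\gg_\phi\ell^{2d+1}$.
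\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Sufficiency.} Let $\|\nu_N\|_{-s,q}\le h^s$ with $h\asymp N^{-1/d}$, and let $N$ be so large that $h\le1$. Suppose first that $\kappa>d$, and put $\beta=\min(\kappa,d+1)$. Then
\begin{equation}\label{eq:beta}
\|\nu_N\|_{-\beta/2,2}^2\ll h^\beta .
\end{equation}
Indeed, for $q<2$ this is Lemma~\ref{lem:pos}(a). For $q\ge2$ and $2s\le d+1$ it follows from $\|\nu_N\|_{-s,2}\le\|\nu_N\|_{-s,q}$. For $q\ge2$ and $2s>d+1$, apply Lemma~\ref{lem:pos}(a) with an exponent $\tilde q\in[1,2)$ such that $s\tilde q\ge d+1$.

Now \eqref{eq:beta} and \eqref{eq:upper} give \eqref{eq:rate}. The exponent in \eqref{eq:rate} is less than $1$, so the sequence is hyperuniform for large and small caps. If $\kappa\ge d+1$, then \eqref{eq:rate} reads $V(X_N,tN^{-1/d})\ll t^{d-1}$.

There remains the case $\frac{d^2}{d+1}<\kappa\le d$, $s>\frac d2$ of (i). Here $q<2$, and both exponents of $h$ in Lemma~\ref{lem:pos}(b) exceed $d$. Hence $\|\nu_N\|_{-s_0,2}^2=o(1/N)$, and \eqref{eq:upper} gives $V(X_N,\phi)=o(N)$.

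\textbf{Necessity.} We apply Lemma~\ref{lem:ex} for all large $J$, with $h=2^{-J}$. In each case \eqref{eq:exw} will give $\wce(X_N;\W_p^s)\ll h^s$.

\textbf{(i) Large caps.} If $s\le\frac d2$, take one pattern with $\ell=1$, $v=1$ and $\ell'\asymp h^{1/2}$. The sum in \eqref{eq:exw} is $\asymp h^{d/2}\le h^s$, and \eqref{eq:exv} gives $V(X_N,c_0)\gg N$.

If $\kappa\le\frac{d^2}{d+1}$, then $q<2$, because $q\ge2$ implies $\kappa=2s>d$. Take a single cube with
\begin{equation}\label{eq:one}
\ell\asymp h^{\frac\kappa{\kappa+d}},\qquad\ell'=c_1\ell,\qquad v\asymp\ell^d .
\end{equation}
The sum in \eqref{eq:exw} is $\asymp\ell^{s+d/q}\asymp h^s$. The condition on $\kappa$ says that $\ell^{2d+1}\gg h^d$. So \eqref{eq:exl} gives $V(X_N,\phi)\gg_\phi N$.

\textbf{(ii) Small caps.} If $\kappa\le d$, then again $q<2$, and we use \eqref{eq:one}. Now $\ell\to0$, $\ell/h\to\infty$ and $\ell^2\gg h$. The first term in \eqref{eq:exv} is
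\[
\asymp(\ell/h)^{d/2}(\ell^2/h)^{d/2}\gg(\ell/h)^{d/2}.
\]
Hence $V(X_N,\phi_N)\gg N\phi_N^d$ for $\phi_N=c_0\ell$.

\textbf{(iii) Threshold order.} Let $\kappa<d+1$. We use one pattern for each $i$ with $i_0\le i\le i_1(J)$, where $i_0$ is a large constant and $i_1(J)\to\infty$ slowly. With $t=2^i$, its parameters are $\ell=th$ and
\begin{align*}
&v\asymp i^{-4}t^{-\kappa},&&\ell'=c_1\ell&&\text{if }q\le2,\\
&v\asymp i^{-2},&&(\ell'/h)^d\asymp i^{-2}t^{d-s}&&\text{if }q>2.
\end{align*}
In the second case $s<s_0<d$, so $h\le\ell'\le c_1\ell$ for large $i$. The measures $v$ have a small sum, so the families can be chosen disjoint, beginning with the largest cubes. The $i$-th pattern contributes $\ll i^{-2}h^s$ to \eqref{eq:exw}, which is summable.

The first term in \eqref{eq:exv} is $\gg i^{-3}t^{d-\kappa/2}$. It dominates the second term because $\kappa<d+1$. Since $c_0\ell=c_2tN^{-1/d}$ with a constant $c_2$, we obtain
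\begin{equation}\label{eq:fail}
\liminf_{N\to\infty}V(X_N,c_2tN^{-1/d})\gg\frac{t^{2d-\kappa}}{(\log t)^6}\qquad(t=2^i,\ i\ge i_0).
\end{equation}
The right side is not $\mathcal{O}(t^{d-1})$.

All these lower bounds hold for every large $J$, so they persist along subsequences. Finally, the exponent in \eqref{eq:rate} is optimal by \eqref{eq:fail} if $\kappa<d+1$, and by the last assertion of Theorem~\ref{thm:large} if $\kappa\ge d+1$.
\end{proof}

\begin{remark}
The \emph{strength} of a sequence is the supremum of those $s$ for which it is a QMC design sequence for $\HH^s$. Strength exactly $\frac{d+1}2$ does not guarantee hyperuniformity at threshold order. In case (iii) take $v\asymp i^{-2}$ and $(\ell'/h)^d\asymp i^2t^{(d-1)/2}$. Then \eqref{eq:exw} gives the QMC property for all $\frac d2<s<s_0$, while \eqref{eq:exv} gives a variance $\gg t^{d-1}(\log t)^2$. The hypothesis on the strength in the abstract of \cite{BGK} must therefore be read as in the main theorem there, with the value $\frac{d+1}2$ attained.
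\end{remark}

\begin{remark}
Corollary~1 of \cite{BGK} asserts all three regimes for the maximisers in Corollary~\ref{cor:dist}, but the theorem from which it is derived applies only for $\alpha\ge1$. Corollary~\ref{cor:dist} supplies two of the regimes for $\alpha<1$. By Corollary~\ref{cor:H}, the third cannot follow from the QMC property for $\HH^{(d+\alpha)/2}$ alone, and we do not decide it here.
\end{remark}

The examples also show that no implication holds between the three notions.

\begin{theorem}
For each of the eight subsets of the three regimes there is a sequence that is hyperuniform in exactly the regimes of that subset.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} with $p=2$ and $\frac d2<s<s_0$ gives a sequence that fails only at threshold order. For the same values of $N$, apply Lemma~\ref{lem:jit} with $g=0$. This gives a sequence that fails in no regime, since the error term in \eqref{eq:near2} is admissible in all three.

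Next apply Lemma~\ref{lem:jit} with $g=N^{-1/2}n^{d/2}Y_n$, where $Y_n$ is as in the proof of Theorem~\ref{thm:radii} and $n\le\log N$. Then $\|g\|_\infty\to0$, and
\[
N^2D(g\sigma,\phi)^2=Nn^da_n(\phi)^2 .
\]
By \eqref{eq:an} this tends to $0$ for $\phi=tN^{-1/d}$. For $n=1$ it is $\asymp N\phi^{2d}$, so only the large cap regime fails. For $n=\lfloor\log N\rfloor$ it is $\ll N/n$ at fixed $\phi$. At $\phi=\frac1{2n}$ it is $\asymp N\phi^d$, because Bernstein's inequality gives $P_{n-1}^{(d+2)}(\cos\phi)\ge\frac12$. So only the small cap regime fails.

Now take the union of those sequences that fail in the required regimes, rotated so as to be disjoint. In any one regime at most one component fails. The triangle inequality for $V^{1/2}$ shows that the union fails exactly when one of its components does.
\end{proof}

\section{Hyperuniformity on compact Riemannian manifolds}\label{sec:M}

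Let $\mathcal{M}$ be a smooth compact connected Riemannian manifold without boundary, of dimension $d\ge2$ and injectivity radius $\iota$. We keep all definitions, with $\sigma$ the normalised volume and $C(x,\phi)$ the geodesic ball. The range $(0,\frac\pi2)$ of radii is replaced by $(0,\iota)$.

\begin{theorem}
Statements \textup{(i)--(iii)} of Theorem~\ref{thm:main} hold on $\mathcal{M}$, with quasi-uniform counterexamples as stated there. If $\kappa>d$, then \eqref{eq:rate} holds uniformly for $0<\phi\le\phi_0$, for each $\phi_0<\iota$.
\end{theorem}

\begin{proof}
The heat kernel bounds \eqref{eq:heat} and the maximal theorem hold on $\mathcal{M}$. Apart from these, the proofs of the assertions in question used the sphere only through the maps $\Phi_i$ and inequality \eqref{eq:upper}.

To construct the $\Phi_i$, triangulate $\mathcal{M}$ smoothly. Divide each simplex into $d+1$ smoothly embedded cubes, according to which barycentric coordinate is largest. Let $b$ be the total number of cubes. Choose a smooth positive density on $\mathcal{M}$ that gives each of them mass $1/b$. By Moser's theorem \cite{Mo}, a diffeomorphism carries this density to $\sigma$. The image cubes have measure $1/b$, and the Knothe--Rosenblatt map makes their Jacobians constant.

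For \eqref{eq:upper}, let $A_\phi f(x)=\int_{C(x,\phi)}f\dd\sigma$. The kernel of $A_\phi$ is conormal to the smooth hypersurface $\{\dist(x,y)=\phi\}$, with one phase variable and an amplitude of order $-1$. By the Gauss lemma, its canonical relation consists of the graphs of the geodesic flow at times $\pm\phi$. Thus $A_\phi$ is a Fourier integral operator of order $-s_0$ associated with a local canonical graph. Such an operator maps $L^2$ to $\HH^{s_0}$ \cite[Section~25.3]{Ho}.

To make this uniform in $\phi\le\phi_0$, multiply the metric by $\phi^{-2}$. The balls then have radius $1$, and the injectivity radius is at least $\iota/\phi_0>1$. The rescaled manifolds have uniformly bounded geometry. Localise in both variables by a uniform partition of unity, with supports of small fixed diameter. In normal coordinates, the metrics and the phases $\dist(x,y)-1$ near the singular set range over a compact family of smooth functions, with the Euclidean case as the limit for $\phi\to0$. The phases are non-degenerate throughout this family. Hence the local bounds are uniform, and each piece interacts with boundedly many others. Summing and scaling back gives
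\[
\|(1-\phi^2\Delta)^{s_0/2}A_\phi f\|_2\ll\phi^d\|f\|_2 .
\]
Since $A_\phi$ is symmetric, duality yields the first inequality in \eqref{eq:upper}. The second follows from the spectral theorem.
\end{proof}

\end{document}
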